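\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\Tht}{\widetilde{\Theta}}
\newcommand{\bn}{\{0,1\}}
\newcommand{\C}{\operatorname{C}}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\OR}{OR}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Quartic Separation Between\\
Certificate Complexity and Approximate Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that there are total Boolean functions $G$ with
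\[
   \C(G)\;=\;\Omt\bigl(\adeg(G)^{4}\bigr),
\]
where $\C$ is certificate complexity and $\adeg$ is approximate degree. This optimal separation
was first proved by Balodis and, independently, by Pabbaraju.

The input of our function consists of several subgraphs of a skip list, together with one cell of
memory per vertex. It is accepted if some vertex has no edge crossing it and has a short walk to
it written in its cell. The certificate bound comes from the observation that each deleted long
edge of a skip list costs a path at most one extra step. The degree bound is read off from the
definition. The proof uses no probabilistic argument, partial function, binary search or quantum
algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

The standard complexity measures of a total Boolean function agree up to polynomials, and for
each pair of them one would like to know the best exponent. For the certificate complexity
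$\C(f)$ and the approximate degree $\adeg(f)$, this exponent was recently shown to be $4$. We
give a simpler proof, based on a new function.

\subsection{Background}\label{sec:background}

\paragraph{The upper bound.}
Results of Nisan \cite{Nis91} and of Nisan and Szegedy \cite{NS} on block sensitivity imply
$\C(f)=O(\adeg(f)^4)$ for all total $f$. In the other direction, $\AND$ achieves exponent $2$.
Ben-David, G\"o\"os, Jain, and Kothari \cite{BGJK,BBGJK} reached exponent $3$ with a function
derived from the game of Hex.

\paragraph{The first quartic separations.}
Balodis \cite{Bal26} and Pabbaraju \cite{Pab} reached exponent $4$. Both obtain a set system by
the probabilistic method, build a partial function on it, design a low-degree verifier for the
certificates of that function, and make it total with the cheat sheets of Aaronson, Ben-David,
and Kothari \cite{ABK}.

\paragraph{Quantum separations.}
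Ambainis, Iraids, and Kokainis \cite{AIK} and Ben-David and Kothari \cite{BK} then proved the
same separation with quantum query complexity in place of $\adeg$. By \cite{BBCMW}, this implies
the separation for $\adeg$. The function of \cite{AIK} is a variant of Pabbaraju's. The function
of \cite{BK} is explicit, and is the simplest earlier example we know; we compare it with ours
in Section~\ref{sec:related}.

\subsection{Our result}\label{sec:result}

We prove the main theorem of \cite{Bal26} in the following explicit form.

\begin{theorem}\label{thm:main}
For every power of two $n\ge2$ there is a total function $G_n:\bn^{N_n}\to\bn$, with
$N_n=\Theta(n^3\log n)$, such that
\[
  \C(G_n)\ \ge\ n^2
  \qquad\text{and}\qquad
  \Omega(\sqrt n)\ \le\ \adeg(G_n)\ \le\ O(\sqrt n\,\log^2 n).
\]
In particular, $\adeg(G_n)=\Tht(\sqrt n)$ and $\C(G_n)=\Omt\bigl(\adeg(G_n)^4\bigr)$.
\end{theorem}

\subsection{Proof overview}\label{sec:overview}

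\paragraph{A cut and a walk.}
The input describes $n$ graphs on the vertices $0,1,\dots,n^2$. A vertex $e$ wins if no edge
leads from $\{0,\dots,e\}$ to a larger vertex, and the cell of $e$ records a walk of at most $2n$
steps from $0$ to $e$. A winner is the largest vertex reachable from $0$, so it is unique.

\paragraph{Cheap detours.}
Let each graph be the path $0,1,\dots,n^2$, so that nobody wins. After fewer than $n^2$ bits are
fixed, some vertex is untouched and some graph has fewer than $n$ fixed bits. We add long edges
to that graph to reach that vertex quickly, and each fixed bit costs at most one extra step.

\paragraph{Adding up the vertices.}
The event that $e$ wins is by definition an $\AND$ of $3n$ checks with $O(\log n)$ queries each,
so it can be approximated very accurately in degree $\Ot(\sqrt n)$. These events are disjoint,
so the approximations can be added.

\subsection{Related work}\label{sec:related}

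In the function of \cite{BK}, $2n^2$ athletes run in races, and each has a private form on which
to prove that they are the unique champion. We use the same layout: one cheat-sheet cell
\cite{ABK} per candidate, at most one winner, and no intermediate partial function. The
difference is the mechanism that makes the winner unique.

A champion in \cite{BK} must account for a different number of entries in each race. The form
therefore stores running totals, the verifier locates the entries by binary search, and the
lower bound selects an athlete by Markov's inequality and a union bound. The upper bound is a
quantum algorithm that samples candidates, finds the sink of a tournament, and then runs the
verifier. For approximate degree alone, the first two of these stages could be replaced by the
summation in Section~\ref{sec:degree}, but the running totals, the binary search and the
averaging would remain. In our function nothing has to be totalled or searched, since the length
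of the walk is limited by the size of the cell. Moreover, every untouched vertex can be made to
win. On the other hand, \cite{AIK,BK} bound randomized and quantum query complexity, and we make
no claim about those measures for $G_n$.

Several other ingredients have earlier sources. Summing approximations of disjoint cell tests is
the standard degree argument for cheat sheets \cite{ABK,BBGJK}, also used in \cite{Bal26,Pab}.
Applying a Chebyshev polynomial to a count of failed checks goes back to \cite{NS} and is central
in \cite{Bal26}. Playing a path against a cut recalls the Hex function \cite{BGJK}, and our
choice of a lightly touched graph parallels the choice of a column in \cite{Bal21,Bal26}. The
underlying graph is the perfectly balanced form of Pugh's skip list \cite{Pugh}. As far as we
know, its use for this problem is new.

\subsection{Organization}\label{sec:org}

After the preliminaries in Section~\ref{sec:prelim}, we define $G_n$ and bound its certificate
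complexity in Section~\ref{sec:construction}. The approximating polynomial is in
Section~\ref{sec:degree}, and Section~\ref{sec:assembly} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity measures}\label{sec:measures}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and a tilde on $O$, $\Omega$ or $\Theta$ hides
polylogarithmic factors. Let $f:\bn^N\to\bn$. A set $R$ of coordinates is a \emph{certificate}
for an input $x$ if $f(x')=f(x)$ whenever $x'$ agrees with $x$ on $R$. The \emph{certificate
complexity} $\C(f)$ is the least $k$ such that every input has a certificate of size at most $k$.
The \emph{approximate degree} $\adeg(f)$ is the least degree of a real polynomial that is within
$1/3$ of $f$ on all of $\bn^N$.

\subsection{Standard approximate-degree facts}\label{sec:facts}

A Boolean function that can be evaluated with $d$ adaptive queries equals a polynomial of degree
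at most $d$: add up the products of literals along the accepting paths of its decision tree. We
also need the following classical polynomial.

\begin{lemma}[Zero-test]\label{lem:zerotest}
For each integer $L\ge1$, some real polynomial $q$ of degree $\lceil\sqrt L\rceil$ satisfies
$q(0)=1$ and $|q(t)|\le\frac12$ for all $t\in[L]$.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt L\rceil$. The Chebyshev polynomial $T_r$ satisfies $|T_r|\le1$ on $[-1,1]$
and $T_r(\cosh\theta)=\cosh r\theta$. Comparing Taylor series gives
$\cosh r\theta-1\ge r^2(\cosh\theta-1)$, so $T_r(1+\frac1L)\ge1+\frac{r^2}L\ge2$. Take
$q(t)=T_r\bigl(1+\frac{1-t}{L}\bigr)/T_r\bigl(1+\frac1L\bigr)$.
\end{proof}

The only result we use without proof is the theorem of Nisan and Szegedy \cite{NS} that the
$n$-bit $\OR$ function has $\adeg(\OR_n)=\Omega(\sqrt n)$. It serves only to show that our
degree bound is nearly tight.

\section{A function with large certificate complexity}\label{sec:construction}

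\subsection{Combinatorial setup}\label{sec:setup}

Fix a power of two $n\ge2$ and put $H=n^2$. The \emph{skip list} $\Gamma$ is the directed graph
with vertices $0,1,\dots,H$ and the $2H-1$ edges
\[
  \bigl(a2^h,\ (a+1)2^h\bigr),\qquad 0\le h\le\log H,\quad 0\le a<H/2^h .
\]
The edges $(u,u+1)$ are \emph{short} and all others are \emph{long}. An edge $(u,v)$
\emph{crosses} a vertex $e$ if $u\le e<v$. Each vertex $e<H$ is crossed by one edge of each
length, so by $\log H+1$ edges in all.

\begin{lemma}[Detours]\label{lem:detour}
For every set $F$ of long edges and every vertex $e<H$, there is a directed path in $\Gamma$ from
$0$ to $e$ that avoids $F$ and has at most $|F|+\log H$ edges.
\end{lemma}

\begin{proof}
Adding up the binary expansion of $e$, largest term first, gives a path from $0$ to $e$ with at
most $\log H$ edges. While the path uses some $(u,v)\in F$, replace that edge by its two halves
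$(u,\frac{u+v}2)$ and $(\frac{u+v}2,v)$, which are edges of $\Gamma$. The midpoint then stays on
the path, so $(u,v)$ never returns. Hence there are at most $|F|$ replacements, and each adds one
edge.
\end{proof}

\subsection{The total function}\label{sec:function}

\begin{definition}\label{def:G}
An input to $G_n$ consists of
\begin{itemize}
  \item $n$ subgraphs $X_1,\dots,X_n$ of $\Gamma$, each given by one bit per edge of $\Gamma$;
  \item for each vertex $e<H$, a \emph{cell} holding an index $j\in[n]$ and vertices
  $v_1,\dots,v_{2n-1}\in\{0,\dots,H-1\}$, written with $\log n$ and $2\log n$ bits respectively.
\end{itemize}
When reading the cell of $e$, put $v_0=0$ and $v_{2n}=e$. The vertex $e<H$ \emph{wins} if it
passes the following $3n$ checks:
\begin{align*}
  \text{(Cut)}\quad&\text{for each $i\in[n]$:}&&\text{no edge of $X_i$ crosses $e$;}\\
  \text{(Walk)}\quad&\text{for each $s\in[2n]$:}&&
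     \text{$v_{s-1}=v_s$, or $(v_{s-1},v_s)$ is an edge of $X_j$.}
\end{align*}
The value of $G_n$ is $1$ if some vertex wins, and $0$ otherwise.
\end{definition}

Every bit string of the right length encodes such an input, so $G_n$ is total.

\begin{lemma}[Uniqueness]\label{lem:unique}
On every input, at most one vertex wins.
\end{lemma}

\begin{proof}
Suppose that $e<e'$ both win. The sequence in the cell of $e'$ runs from $0$ to $e'$, so
$v_{s-1}\le e<v_s$ for some $s$. By (Walk) for $e'$, this pair is an edge of one of the graphs.
It crosses $e$, contradicting (Cut) for $e$.
\end{proof}

\subsection{Quadratic hardness at the path input}\label{sec:hardness}

The \emph{path input} $z$ is the input in which every $X_i$ consists of exactly the short edges
and all cell bits are zero. Each vertex $e<H$ is crossed by $(e,e+1)$, so $G_n(z)=0$.

\begin{lemma}[Hardness]\label{lem:hard}
Every certificate for $z$ has size at least $n^2$.
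\end{lemma}

\begin{proof}
Let $R$ be a set of fewer than $n^2$ coordinates. We make two choices by the pigeonhole
principle.
\begin{itemize}
  \item Among the $n^2$ vertices $e<H$, choose one such that $R$ contains no bit of the cell of
  $e$ and none of the $n$ bits for the edge $(e,e+1)$.
  \item Among the $n$ graphs, choose one, $X_j$, that has fewer than $n$ of its bits in $R$.
\end{itemize}
Let $F$ be the set of long edges whose bit in $X_j$ lies in $R$. Lemma~\ref{lem:detour} gives a
path $P$ from $0$ to $e$ that avoids $F$ and has fewer than $n+2\log n\le2n$ edges.

Change $z$ as follows: delete $(e,e+1)$ from all $n$ graphs, add the long edges of $P$ to $X_j$,
and write $j$ and $P$ in the cell of $e$, padding $P$ by repeating $e$. No bit of $R$ has
changed. The only edge crossing $e$ has been deleted, and no edge of $P$ crosses $e$, so (Cut)
holds. All edges of $P$ are now in $X_j$, so (Walk) holds. Thus $e$ wins, and $R$ is not a
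certificate for $z$.
\end{proof}

\section{Low-degree verification}\label{sec:degree}

\begin{lemma}[Degree bound]\label{lem:degree}
$\adeg(G_n)=O(\sqrt n\,\log^2 n)$.
\end{lemma}

\begin{proof}
A (Cut) check reads $2\log n+1$ bits. A (Walk) check reads $j$, $v_{s-1}$, $v_s$ and then at most
one bit of $X_j$, so it makes at most $5\log n+1$ queries. Hence the number
$W_e\in\{0,\dots,3n\}$ of checks that $e$ fails is a polynomial of degree $O(\log n)$ in the
input bits. Take $q$ from Lemma~\ref{lem:zerotest} with $L=3n$, let $k=\log(4H)$, and put
\[
  p\ =\ \sum_{e=0}^{H-1}q(W_e)^k .
\]
The term for $e$ equals $1$ if $e$ wins, and otherwise has absolute value at most
$2^{-k}=\frac1{4H}$. By Lemma~\ref{lem:unique} the number of winners equals $G_n$, so
$|p-G_n|\le\frac14$ on every input. Finally,
$\deg p\le k\cdot\lceil\sqrt{3n}\,\rceil\cdot O(\log n)=O(\sqrt n\,\log^2 n)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:assembly}

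\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graphs take $n(2n^2-1)$ bits and the cells take $n^2(4n-1)\log n$ bits, so
$N_n=\Theta(n^3\log n)$.

\smallskip
\emph{The separation.} Lemmas~\ref{lem:hard} and~\ref{lem:degree} give
$\C(G_n)\ge n^2=\Omega\bigl(\adeg(G_n)^4/\log^8 n\bigr)$.

\smallskip
\emph{The lower bound on approximate degree.} Fix all bits as in $z$, except the $n$ bits for the
edge $(0,1)$. No vertex $e\ge1$ can win. The all-zero cell of vertex $0$ passes (Walk), so vertex
$0$ wins exactly when all $n$ free bits are zero. This restriction of $G_n$ is $1-\OR_n$, and
hence $\adeg(G_n)\ge\adeg(\OR_n)=\Omega(\sqrt n)$.
\end{proof}

\begin{remark}[Unambiguous certificates]
Running the $3n$ checks for $e$ in turn gives a decision tree of depth $O(n\log n)$. By
Lemma~\ref{lem:unique}, the accepting paths of these $H$ trees form an unambiguous DNF for $G_n$
of width $O(n\log n)$. With Lemma~\ref{lem:hard}, this also reproves the near-quadratic
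separation of \cite{Bal21,BBGJK} between certificate complexity and unambiguous
$1$-certificate complexity.
\end{remark}

\begin{remark}[Logarithmic factors]
The function $\AND_L$ can be approximated to error $\varepsilon$ in degree
$O(\sqrt{L\log(1/\varepsilon)})$ \cite{BCWZ}. Applying such a polynomial to the checks, in place
of $q(W_e)^k$, gives $\adeg(G_n)=O(\sqrt n\,\log^{3/2}n)$. The loss in the separation is then
$\log^6 n$, as in \cite[Thm.~4]{Pab}.
\end{remark}

\end{document}
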